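\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Paths}{\vec{P}}

\begin{document}
\title{Resolution of precubical sets by manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The blowup turns the geometric realization of a precubical set into a manifold,
but it does not preserve the executions of the underlying concurrent system. We
show that a manifold with the right executions always exists, and we determine
its dimension. Given a finite precubical set of dimension~$n$, we construct a
directed manifold of dimension~$n$ which has the same homotopy type and, up to
homotopy and compatibly with concatenation, the same spaces of directed paths
between vertices. It is the realization of a relational precubical set. Such a
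manifold can be taken Hausdorff in dimension~$2n$, and open in a torus in
dimension~$2n+1$. None of these three bounds can be improved. As an application,
every finite higher dimensional automaton of dimension~$n$ has the execution
spaces of a semaphore program with $2n+1$ processes, and this number is optimal.
\end{abstract}

\section{Introduction}
\paragraph{Executions.}
A \emph{precubical set} is a space assembled from cubes, where a $d$-cube stands
for $d$ actions running at the same time. It is the structure underlying a
higher dimensional automaton~\cite{pratt}. The realization~$|P|$ of a precubical
set carries a direction of time, and executions are the paths which follow it.
The geometric approach to concurrency~\cite{book} studies the spaces
$\Paths(|P|)(v,w)$ of executions between two vertices, together with their
concatenation. The connected components of these spaces are the executions up to
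commutation of independent actions.

\paragraph{Manifolds.}
The space $|P|$ is singular wherever the system branches. In order to make
differential geometry available, Haucourt~\cite{haucourt} replaced the models of
conservative programs by non-Hausdorff manifolds, their \emph{blowups}. Chamoun
and Haucourt extended this operation to locally ordered spaces~\cite{CH}. Chamoun
and Mimram~\cite{CM} then described the blowup of a precubical set as the
realization of a \emph{relational} precubical set, in which a cube can have no
face, or several faces, on a given side.

The blowup has a universal property, but it can lose the executions. For
instance, two squares in sequence are sent to two disjoint open squares, so that
no execution can pass from the first to the second:
\[
\begin{tikzpicture}[scale=.6,baseline=5mm]
  \filldraw[fill=black!12,thick] (0,0) rectangle (1,1) (1,1) rectangle (2,2);
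  \fill (0,0) circle (.09) (1,1) circle (.09) (2,2) circle (.09);
\end{tikzpicture}
\qquad\rightsquigarrow\qquad
\begin{tikzpicture}[scale=.6,baseline=5mm]
  \fill[black!12] (0,0) rectangle (.9,.9) (1.1,1.1) rectangle (2,2);
\end{tikzpicture}
\]
This leaves open whether manifolds can serve as models for all higher
dimensional automata.

\paragraph{Resolutions.}
We prove that they can. A \emph{resolution} of~$P$ is a directed map $M\to|P|$
which preserves the homotopy type and all the spaces of executions between
vertices. For a graph, one obtains a resolution by stretching every vertex into
an edge with several sources and several targets:
\[
\begin{tikzpicture}[baseline=-.5ex,thick]
  \draw (-1,.4)--(0,0)--(1,.4) (-1,-.4)--(0,0)--(1,-.4);
  \fill (0,0) circle (.06);
\end{tikzpicture}
\qquad\longleftarrow\qquad
\begin{tikzpicture}[baseline=-.5ex,thick]
  \draw (-1.5,.25)--(-.5,.25) (-1.5,-.25)--(-.5,-.25) (-.5,0)--(.5,0)
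        (.5,.25)--(1.5,.25) (.5,-.25)--(1.5,-.25);
  \fill (-.5,.25) circle (.06) (-.5,-.25) circle (.06)
        (.5,.25) circle (.06) (.5,-.25) circle (.06);
\end{tikzpicture}
\]
Our main result (Theorems~\ref{thm:main} and~\ref{thm:optimal}) gives the least
dimension in which all finite precubical sets of dimension $n\geq1$ have a
resolution of a given kind:
\begin{center}
\begin{tabular}{l@{\qquad}c}
  kind of resolution & dimension\\ \hline
  manifold, not necessarily Hausdorff & $n$\\
  Hausdorff manifold & $2n$\\
  open subset of a torus & $2n+1$\\
  state space of a semaphore program & $2n+1$
\end{tabular}
\end{center}
All our manifolds are locally identified with $\R^N$ with its product order, and
their changes of charts are translations. They are therefore smooth and
parallelized, like those of~\cite{haucourt}.

\paragraph{Programs.}
In the last line of the table, the dimension is the number of processes.
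Semaphore programs were the first examples of the theory, and they form a very
special class of precubical sets. We find that they already exhibit all the
execution spaces, with all the concatenation maps, of higher dimensional automata,
with or without loops. The number of processes needed is bounded in terms of the
number of actions that can run simultaneously, whatever the size of the
automaton.

\paragraph{Folding and thickening.}
In general, the actions of~$P$ cannot be distributed among $n$ processes so that
concurrent actions go to different ones. Subdividing does not help: a square can,
for instance, have twice the same edge at its initial corner. Our first step
removes this obstruction without changing the executions. We sort the running
actions according to their progress, and use the sorted coordinates to build a
new precubical set which maps to the $n$-dimensional grid. The second step
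thickens it, and adds $n+1$ \emph{registers}, which are processes whose positions
record the names of nearby cubes. Keeping all the registers gives an open subset
of a torus. Projecting them to $n$ coordinates gives a Hausdorff manifold, and
forgetting them gives a manifold of dimension~$n$.

\paragraph{Previous work.}
Besides the papers on the blowup cited above, Chamoun~\cite{chamoun}
characterizes euclidean relational precubical sets as the cofibrant objects of a
model structure. The result closest to ours is due to Ziemia\'nski~\cite{Z16}:
every finite connected complex is, up to homotopy, a component of the execution
space of a semaphore program. It concerns a single path space, and the number of
processes grows with the size of the complex. Faustino, Kahl and
Lopes~\cite{FKL} realize every connected polyhedron, up to undirected homotopy,
as the state space of a shared-variable system. In the other direction, many
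higher dimensional automata are not isomorphic to subcomplexes of a
grid~\cite{sculptures}, so that some notion of equivalence is unavoidable.

The bound $2n+1$ is that of the classical embedding theorem for polyhedra. Up to
undirected homotopy, a theorem of Stallings lowers it to~$2n$, see~\cite{DR}. We
show that this improvement fails in the directed setting. Several of our tools
are classical. The triangulation of precubical sets is used
in~\cite{krishnan,Z17}, and maps collapsing the neighborhoods of faces
in~\cite{krishnan}. Simplices are treated as quotients of cubes in~\cite{KLW}.
Our registers rely on a cover by $n+1$ families of disjoint sets, as in Ostrand's
theorem~\cite{ostrand}. The lower bounds use the van Kampen--Flores
theorem~\cite{matousek} and a theorem of Bestvina, Kapovich and
Kleiner~\cite{BKK}.

\paragraph{Plan of the paper.}
After defining resolutions (Section~\ref{sec:prelim}), we present precubical sets
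as ranked complexes (Section~\ref{sec:ranked}), which we fold
(Section~\ref{sec:fold}) and thicken (Section~\ref{sec:thick}). We deduce the
existence of resolutions (Section~\ref{sec:main}) and prove that their dimensions
are optimal (Section~\ref{sec:optimal}).

\section{Preliminaries: some directed topology}\label{sec:prelim}
We refer to~\cite{book,grandis} for background. A \emph{directed space} is a
space~$X$ with a set of \emph{directed paths} $[0,1]\to X$. This set contains the
constant paths, and is closed under concatenation and under precomposition with
continuous nondecreasing maps. A \emph{directed map} is a continuous map
preserving directed paths. We write $\Paths(X)(x,y)$ for the space of directed
paths from~$x$ to~$y$, with the compact-open topology.

\begin{definition}
Let $V\subseteq X$. A directed map $r:M\to X$ is an \emph{equivalence relative
to~$V$} if there is a directed map $s:X\to M$ such that $rs$ and $sr$ are
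homotopic to the identities, through directed maps which fix $V$ and $s(V)$
respectively.
\end{definition}
Such a map induces homotopy equivalences
$\Paths(M)(s(v),s(w))\to\Paths(X)(v,w)$ for $v,w\in V$. Its composite with an
equivalence $M'\to M$ relative to a set containing $s(V)$ is again an equivalence
relative to~$V$.

The realization $|P|$ of a precubical set is obtained by gluing cubes $[0,1]^d$.
Its directed paths are the finite concatenations of images of nondecreasing paths
in these cubes. We call~$P$ \emph{graded} if its vertices have \emph{ranks}
in~$\Z$ which increase by one along every edge. The directed paths of $\R^N$ are
the nondecreasing ones. We write $\T^N$ for any product of $N$ directed circles
$\R/\ell_i\Z$. A \emph{box} is a product of intervals, or of proper arcs.

\begin{definition}
A \emph{flat manifold} of dimension~$N$ is a second countable space, not
necessarily Hausdorff, with a local homeomorphism to $\R^N$ or~$\T^N$. A
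continuous path in it is directed when its image is. A \emph{program with $N$
processes} is the complement of finitely many relatively open boxes in~$\T^N$, or
in a closed box of~$\R^N$.
\end{definition}
Flat manifolds are euclidean in the sense of~\cite{CH}. A point of a program
gives the positions of $N$ sequential processes, which run in a loop in the case
of the torus. Each removed box is enforced by a semaphore of capacity $N-1$, which
the $i$-th process holds while it is in the $i$-th factor of the box. We allow a
process to hold semaphores in its initial and final positions.

\begin{definition}
A \emph{resolution} of a precubical set~$P$ is a directed map $r:M\to|P|$, with a
point $\hat v\in r^{-1}(v)$ for every vertex~$v$, such that $r$ is a weak homotopy
equivalence and all the maps
\[
  \Paths(M)(\hat v,\hat w)\longrightarrow\Paths(|P|)(v,w)
\]
induced by~$r$ are homotopy equivalences.
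\end{definition}
These maps commute with concatenation. In particular, $M$ and $|P|$ have the same
fundamental category on the vertices. We will handle loops by unrolling them.

\begin{lemma}\label{lem:descent}
Let $T$ generate actions of~$\Z$ on directed spaces $M$ and~$X$ whose quotient
maps are coverings. Let $r:M\to X$ be an equivalence relative to an invariant
set~$V$, and suppose that $r$ and $s|_V$ commute with~$T$. Then $M/T\to X/T$ is a
weak homotopy equivalence, and induces homotopy equivalences on the path spaces
between the classes of the points $s(v)$, for $v\in V$.
\end{lemma}
\begin{proof}
The quotients are weakly equivalent to the mapping tori of~$T$. These are fibered
over the circle, and $r$ is a homotopy equivalence between the fibers. By path
lifting, the space of directed paths in $X/T$ between the classes of $v$ and~$w$
is $\coprod_j\Paths(X)(v,T^jw)$, and similarly for~$M$. The map~$r$ is a homotopy
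equivalence on each summand.\qed
\end{proof}

\section{Precubical sets as ranked complexes}\label{sec:ranked}
From now on, we fix $n\geq1$. By a \emph{sequence} we mean a function
$a:\Z\to[0,1]$ such that $a_k=1$ for $k\ll0$ and $a_k=0$ for $k\gg0$. Sequences
are ordered pointwise. Given a sequence~$u$ which is nonincreasing in~$k$, we write
\[
  D(u)=\{k\mid u_k>u_{k+1}\}.
\]
For a finite nonempty set $S\subseteq\Z$, the nonincreasing sequences with
$D(u)\subseteq S$ form a simplex~$\Delta_S$, with barycentric coordinates
$u_k-u_{k+1}$.

\begin{definition}
A \emph{ranked complex of span~$n$} is a presheaf~$K$ of finite sets on the poset
of finite nonempty subsets of~$\Z$, such that $K(S)=\emptyset$ when
$\max S-\min S>n$. It has \emph{period}~$L$ if it is equipped with bijections
$T:K(S)\to K(S+L)$ commuting with restrictions.
\end{definition}
The realization $|K|$ is obtained by gluing one copy of~$\Delta_S$ for every
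$\sigma\in K(S)$. Its points are the pairs $(u,\sigma)$ with $\sigma\in K(D(u))$,
and its \emph{vertices} are those for which $D(u)$ is a singleton. A continuous
path is directed when every $u_k$ is nondecreasing along it. Note that a simplex
need not be determined by its vertices.

\begin{proposition}\label{prop:ranked}
Let $P$ be a finite precubical set of dimension at most~$n$, and let $L\geq1$.
There is a ranked complex~$K$ of span~$n$ and period~$L$ such that
$|K|/T\cong|P|$. If $P$ is graded, there is also a finite ranked complex~$K$ of
span~$n$ such that $|K|\cong|P|$. In both cases, the vertices of~$P$ come from
vertices of~$K$.
\end{proposition}
\begin{proof}
Suppose first that $P$ is graded, possibly infinite, with finitely many cubes
starting at each rank. Consider a point with coordinates $x_1,\dots,x_d$ in a cube
whose initial vertex has rank~$k$. We associate to it the nonincreasing sequence
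\begin{equation}\label{eq:sort}
  u=(\dots,1,1,x_{(1)},\dots,x_{(d)},0,0,\dots),
\end{equation}
where $x_{(1)}\geq\dots\geq x_{(d)}$ are the sorted coordinates and
$u_{k+i}=x_{(i)}$. This sequence does not change if we delete a coordinate equal
to~$0$, or delete one equal to~$1$ and increment~$k$. It thus depends only on the
point of~$|P|$. The hyperplanes $x_i=x_j$ cut the cubes into simplices, and $u$
maps each of these affinely and bijectively onto some~$\Delta_S$ with
$S\subseteq\{k,\dots,k+d\}$. Let $K(S)$ be the set of simplices mapped
onto~$\Delta_S$. Then $|K|=|P|$ as spaces, and the directed paths agree by
Lemma~\ref{lem:paths}.

For a general~$P$, consider the precubical set whose cubes are the pairs $(c,j)$,
with $c$ a cube of~$P$ and $j\in\Z$. Lower faces keep~$j$, and upper faces
increment it. This precubical set is graded, and its realization covers~$|P|$ with
deck transformation $T(c,j)=(c,j+1)$. Subdivide each of its cubes into $L$ parts
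in every direction. The result is still graded, and $T$ now shifts the ranks
by~$L$. We conclude by the first case.\qed
\end{proof}

\section{Folding ranked complexes}\label{sec:fold}
A \emph{cell} of $\R^n$ is a product $\gamma=\gamma_1\times\dots\times\gamma_n$
where each factor is an integer $\{m\}$ or an open interval $(m,m+1)$. In the
second case we call $i$ a \emph{direction} of~$\gamma$. We write
$\gamma'\leq\gamma$ when $\gamma'$ is a \emph{face} of~$\gamma$, that is, when it
is contained in the closure~$\bar\gamma$.

\begin{definition}
A \emph{folded precubical set} is a presheaf~$Q$ of finite sets on the poset of
cells of~$\R^n$. It has \emph{period}~$\ell$ if it is equipped with bijections
$T:Q(\gamma)\to Q(\gamma+(\ell,\dots,\ell))$ commuting with restrictions.
\end{definition}
Equivalently, $Q$ is a precubical set with a finite-to-one morphism to the
standard grid. A continuous path of $|Q|$ is directed exactly when its image
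in~$\R^n$ is nondecreasing (Lemma~\ref{lem:paths}).

We associate a folded precubical set to every ranked complex. For an arbitrary
sequence~$a$, let
\[
  A(a)=\{k\mid a_k>0\text{ and }a_{k+1}<1\}.
\]
The least element of this set is the first~$k$ with $a_{k+1}<1$, and its greatest
element is the last~$k$ with $a_k>0$. Hence $a_k=1$ for $k\leq\min A(a)$, and
$a_k=0$ for $k>\max A(a)$. A point $z\in\R^n$ determines a sequence by
\[
  a(z)_{i+jn}=\min(1,\max(0,z_i-j))\qquad(1\leq i\leq n,\ j\in\Z),
\]
and $z\mapsto a(z)$ is an order embedding. If $A(a)$ has diameter at most~$n$, the
entries of~$a$ are forced except for $n$ consecutive ones, which belong to
distinct classes modulo~$n$. In this case $a=a(z)$ for a unique~$z$, which
satisfies $|z_i-z_j|\leq2$ for all $i,j$. We identify $a$ and~$z$.

The set $A(a(z))$ depends only on the cell~$\gamma$ containing~$z$. We denote it
by $A(\gamma)$, and observe that $\gamma'\leq\gamma$ implies
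$A(\gamma')\subseteq A(\gamma)$.

\begin{definition}
The \emph{folding} of a ranked complex~$K$ of span~$n$ is the folded precubical
set $Q_K(\gamma)=K(A(\gamma))$.
\end{definition}
If $K$ has period $n\ell$, then $Q_K$ has period~$\ell$.

\begin{example}
A square consists of two triangles sharing their long edge. In the folding, each
triangle becomes a square, and the long edge becomes the path
$(0,0)\to(0,1)\to(1,1)$, along which the two squares are glued.
\end{example}

\begin{theorem}\label{thm:fold}
There is an equivalence $r:|Q_K|\to|K|$ relative to the vertices of~$K$, whose
inverse~$s$ sends vertices to vertices. If $K$ has period $n\ell$, then $r$ and
the restriction of~$s$ to vertices commute with~$T$.
\end{theorem}
\begin{proof}
For $S$ of diameter at most~$n$, the set $C_S=\{a\mid A(a)\subseteq S\}$ is a
finite union of closed cells. The space $|Q_K|$ is obtained by gluing one copy
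of~$C_S$ for every $\sigma\in K(S)$, just as $|K|$ is obtained from
the~$\Delta_S$. It is therefore enough to define maps between $C_S$
and~$\Delta_S$, and homotopies, by continuous order-preserving formulas which do
not depend on~$S$.

Choose numbers $t_k\in(0,1)$, strictly decreasing in $k\in\Z$. Let
$\varphi_k:[0,1]\to[0,1]$ be equal to~$0$ on $[0,t_{k+1}]$, equal to~$1$ on
$[t_k,1]$, and affine in between. We set
\[
  r(a)_k=\min_{j\leq k}a_j,\qquad\qquad s(u)_k=\varphi_k(u_k).
\]
If $r(a)_k>r(a)_{k+1}$, then $a_{k+1}<a_k$, so that $k\in A(a)$. If $u_k=u_{k+1}$,
then either this value is at most $t_{k+1}$ and $s(u)_k=0$, or it is at least
$t_{k+1}$ and $s(u)_{k+1}=1$. We have thus shown
\begin{equation}\label{eq:shrink}
  D(r(a))\subseteq A(a),\qquad\qquad A(s(u))\subseteq D(u).
\end{equation}
Hence $r$ maps $C_S$ to~$\Delta_S$, and $s$ maps $\Delta_S$ to~$C_S$. Since
$\Delta_S$ is convex, the linear homotopy joins $rs$ to the identity.

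The set $C_S$ is not convex, so we move the coordinates one at a time, from left
to right. Let $\lambda_k(t)=\varphi_{-k}(t)$. We have $\lambda_k(0)=0$ and
$\lambda_k(1)=1$, and $\lambda_{k+1}(t)>0$ implies $\lambda_k(t)=1$. Writing
$b=sr(a)$, we define
\[
  H_t(a)_k=(1-\lambda_k(t))\,a_k+\lambda_k(t)\,b_k .
\]
We claim that $A(H_t(a))\subseteq A(a)$. Let $k\notin A(a)$. By~\eqref{eq:shrink},
we also have $k\notin A(b)$. If $a_k=0$, then $b_k=0$, so that $H_t(a)_k=0$.
Otherwise $a_{k+1}=1$, and there are three cases.
\begin{itemize}
\item If $\lambda_{k+1}(t)=0$, then $H_t(a)_{k+1}=1$.
\item If $b_{k+1}=1$, then again $H_t(a)_{k+1}=1$.
\item In the remaining case, $\lambda_k(t)=1$ and $b_k=0$, so that $H_t(a)_k=0$.
\end{itemize}
This proves the claim. On~$C_S$, the sequences $a$ and~$b$ are constant and equal
outside a fixed finite set of indices, so that $H$ is continuous. Each $H_t$ is
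order-preserving, $H_0$ is the identity, and $H_1=sr$. Finally, all the maps and
homotopies fix the sequences $(\dots,1,1,0,0,\dots)$, and $r$ commutes with
shifts.\qed
\end{proof}
The thresholds $t_k$ cannot be chosen periodic. This is why we unroll the loops
of~$P$ before folding.

\section{Thickening folded precubical sets}\label{sec:thick}
In this section, $Q$ is a folded precubical set which is either finite, or
periodic with finitely many orbits of cubes.

\subsection{A cover by boxes}
We write $\delta(t)$ for the distance from $t\in\R$ to~$\Z$. For $0\leq d\leq n$,
let
\[
  \mu_d=(3(n-d)+2)\kappa,\qquad\alpha_d=\mu_d+\kappa,\qquad\beta_d=\mu_d-\kappa,
  \qquad\text{where }\kappa=\tfrac1{6n+8}.
\]
Thus $\frac12>\alpha_0>\beta_0>\alpha_1>\dots>\alpha_n>\beta_n>0$. The
\emph{gaps of level~$d$} are the closed intervals on which
$\beta_d\leq\delta\leq\alpha_d$. We use the following continuous nondecreasing
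functions $\R\to\R$. Each one fixes $\frac12\Z$, and is affine between the places
where it is prescribed.
\begin{itemize}
\item The function $h_d$ sends the points with $\delta\leq\beta_d$ to the nearest
  integer, and those with $\delta\geq\alpha_d$ to the nearest element of
  $\Z+\frac12$.
\item The function $\psi$ sends each gap, of every level, to its midpoint.
\item The function $\rho$ sends the points with $\delta\leq\alpha_0$ to the
  nearest integer.
\end{itemize}
We apply them coordinatewise to points of~$\R^n$. For a cell~$\gamma$ of
dimension~$d$ and center~$c$, we define $|\gamma|=\sum_ic_i$ and
\[
  \chi_\gamma(z)=\max\bigl(0,\,1-4\max_i|h_d(z_i)-c_i|\bigr).
\]
Let $N(\gamma)$ be the closed box where $\chi_\gamma=1$, with interior
$N^\circ(\gamma)$, and let $N^+(\gamma)$ be the open box where $\chi_\gamma>0$.
Explicitly, $z\in N^+(\gamma)$ means that $z_i\in\gamma_i$ and
$\delta(z_i)>\mu_d$ for the directions~$i$ of~$\gamma$, and that
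$|z_i-c_i|<\mu_d$ for the other indices. We write $z'\preceq z$ when each $z'_i$
lies between $z_i$ and a nearest integer to~$z_i$. In particular,
$\rho(z)\preceq\psi(z)$.

\begin{lemma}\label{lem:boxes}
The boxes have the following properties.
\begin{enumerate}
\item If $N^+(\gamma')$ meets $N^+(\gamma)$ and $\dim\gamma'\leq\dim\gamma$, or if
  $N^+(\gamma')$ meets $\bar\gamma$, then $\gamma'\leq\gamma$.
\item Every~$z$ lies in some $N^+(\gamma)$. If $z'\preceq z$ and
  $z'\in N^+(\gamma')$, we can choose $\gamma\geq\gamma'$.
\item If $\psi(z)\in N^+(\gamma)$, then $z\in N^\circ(\gamma)$. If the segment
  from $z$ to $\psi(z)$ meets $N(\gamma)$, then $z\in N(\gamma)$, and similarly for
  $N^\circ(\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $z$ be a common point. In a direction~$i$ of~$\gamma'$, we have
$\delta(z_i)>\mu_{\dim\gamma'}$. Under either hypothesis, this forces $i$ to be a
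direction of~$\gamma$, with $\gamma_i=\gamma_i'$. For any other index, $\gamma'_i$
is the nearest integer to~$z_i$, which belongs to $\bar\gamma_i$.

(2) Let $I$ be the set of directions of~$\gamma'$, or $I=\emptyset$ for the first
assertion. For $i\in I$, we have $\delta(z_i)\geq\delta(z_i')>\mu_{|I|}$. Put
$I_d=\{i\mid\delta(z_i)\geq\mu_d\}$, and take the least $d\geq|I|$ such that
$|I_d|\leq d$. It exists since $|I_n|\leq n$. If $d=|I|$, then $I_d=I$. Otherwise
$|I_{d-1}|\geq d$, and so $I_d=I_{d-1}$. In both cases $I_d$ has $d$ elements,
contains~$I$, and consists of indices with $\delta(z_i)>\mu_d$. Hence
$z\in N^+(\gamma)$ for a cell~$\gamma$ whose set of directions is~$I_d$. Since
$z'\preceq z$, we have $\gamma'\leq\gamma$.

(3) Each factor of $N(\gamma)$ lies between two consecutive gaps of level
$\dim\gamma$, whose midpoints bound the corresponding factor of $N^+(\gamma)$. If
$z_i$ is in or beyond one of these gaps, then $\psi(z_i)$ is at or beyond its
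midpoint. All the assertions follow.\qed
\end{proof}
Consequently, the cells~$\gamma$ with $z\in N(\gamma)$ form a nonempty chain
$\mathcal N(z)$. We denote its greatest element by $\tau(z)$. Since the boxes are
closed and locally finite, $\mathcal N(z')\subseteq\mathcal N(z)$ for $z'$ close
to~$z$. We also define
\[
  \Omega(\gamma)=\{z\mid z\in N^+(\gamma')\text{ implies }\gamma'\leq\gamma\}.
\]
By Lemma~\ref{lem:boxes}, this set contains~$\bar\gamma$, is downward closed
for~$\preceq$, and contains $\psi(z)$ whenever $\tau(z)\leq\gamma$.

\subsection{Registers}
Choose a rational \emph{name} $\nu(q)\in(0,\frac14)$ for every cube~$q$ of~$Q$,
and a rational $\eta>0$, so that the names of distinct cubes over a same cell
differ by more than~$4\eta$. In the periodic case, we choose names invariant
under~$T$. We use $n+1$ registers $y_0,\dots,y_n$, one for each dimension. To a
cube $q\in Q(\gamma)$ of dimension~$d$, we associate the open box
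$B(q)\subseteq\R^{n+1}$ given by
\[
  \bigl|y_d-|\gamma|-\nu(q)\bigr|<\eta,\qquad\qquad
  \bigl|y_j-|\gamma|\bigr|<n+1\quad\text{for }j\neq d.
\]
Fix a surjective linear map $\pi:\R^{n+1}\to\R^m$ with nonnegative coefficients.
For $q\in Q(\gamma)$, let
\[
  M_q=\Bigl\{(z,y)\in\R^n\times\R^m\Bigm|\tau(z)\leq\gamma,\ \ 
  y\in\pi\Bigl(\,\bigcap_{\gamma'\in\mathcal N(z)}B(q|_{\gamma'})\Bigr)\Bigr\}.
\]
This set is open, and its fibers over~$\R^n$ are convex. If $q'$ is a face
of~$q$, then $M_{q'}\subseteq M_q$.

\begin{definition}
The \emph{thickening} $M^\pi$ of~$Q$ is obtained by gluing the open sets~$M_q$
along these inclusions. Its points are the triples $(z,y,q)$ with
$q\in Q(\tau(z))$ and $(z,y)\in M_q$.
\end{definition}
The map $M_q\to M^\pi$ sends $(z,y)$ to $(z,y,q|_{\tau(z)})$, and is injective.
The images of $M_q$ and $M_{q'}$ overlap along the union of the $M_{q''}$, for
$q''$ a common face, which is open. Hence $M^\pi$ is a flat manifold
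over~$\R^{n+m}$. In the periodic case, $T$ acts on it over the translation by the
vector $(\ell,\dots,\ell,\pi(n\ell,\dots,n\ell))$.

\begin{theorem}\label{thm:thick}
There is an equivalence $M^\pi\to|Q|$ relative to the vertices of~$Q$. In the
periodic case, this map and its inverse commute with~$T$.
\end{theorem}
\begin{proof}
For $q\in Q(\gamma)$, we define $Y_q:\R^n\to\R^{n+1}$ by
\[
  Y_q(z)_d=\sum_{i=1}^nh_d(z_i)
  +\sum_{\gamma'\leq\gamma,\ \dim\gamma'=d}\nu(q|_{\gamma'})\,\chi_{\gamma'}(z).
\]
At most one term of the second sum is nonzero at a given point, and each term is
$1$-Lipschitz with respect to each $h_d(z_i)$. Therefore $Y_q$ is
order-preserving. If $z\in N(\gamma')$, with $\gamma'\leq\gamma$ of dimension~$d$,
then $Y_q(z)_d=|\gamma'|+\nu(q|_{\gamma'})$, and the other coordinates are within
$\frac n2+\frac14$ of~$|\gamma'|$. Thus $Y_q(z)\in B(q|_{\gamma'})$, and we obtain
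\begin{equation}\label{eq:section}
  (z,\pi Y_q(z))\in M_q\qquad\text{for all }z\in\Omega(\gamma).
\end{equation}
Moreover, if $q$ is a face of~$q'$, then $Y_q$ and $Y_{q'}$ agree on
$\Omega(\gamma)$, since the additional terms vanish there.

We now define maps
\[
  r:M_q\to\bar\gamma,\quad r(z,y)=\rho(z),\qquad\qquad
  s:\bar\gamma\to M_q,\quad s(z)=(z,\pi Y_q(z)).
\]
The first one is well defined because $\rho$ maps $N(\gamma')$ into
$\overline{\gamma'}$, and the second one by~\eqref{eq:section}. The composite
$rs=\rho$ is linearly homotopic to the identity of~$\bar\gamma$. We join the
identity of~$M_q$ to~$sr$ in three steps.
\begin{enumerate}
\item Move $z$ linearly to $\psi(z)$, keeping $y$ fixed. By
  Lemma~\ref{lem:boxes}(3), the chain~$\mathcal N$ remains contained in
  $\mathcal N(z)$. So we stay in~$M_q$.
\item Move $y$ linearly to $\pi Y_q(\psi(z))$. Since $\psi(z)\in\Omega(\gamma)$,
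  both ends belong to the fiber of~$M_q$ over $\psi(z)$, which is convex.
\item Follow $(z_t,\pi Y_q(z_t))$, where $z_t$ moves linearly from $\psi(z)$ to
  $\rho(z)$. Since $z_t\preceq\psi(z)$, we have $z_t\in\Omega(\gamma)$, and
  \eqref{eq:section} applies.
\end{enumerate}
At each time, these formulas are order-preserving in $(z,y)$. They fix the
points~$s(v)$ for $v$ a vertex, because $\psi$ and~$\rho$ fix the integers. They
are compatible with the inclusions of faces, because $Y_q$ is only evaluated on
$\Omega(\gamma)$. The maps and homotopies thus glue to continuous ones on $M^\pi$
and~$|Q|$. They are directed, since every directed path is a finite concatenation
of paths lying in some $M_q$, or in some closed cube. They clearly commute
with~$T$.\qed
\end{proof}

\begin{proposition}\label{prop:separate}
If $\pi$ is the identity, then $M^\pi\to\R^{2n+1}$ is an open embedding. If
$\pi(y)=(y_0+y_1,\dots,y_0+y_n)$, then $M^\pi$ is Hausdorff.
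\end{proposition}
\begin{proof}
Consider two points $(z,y,q)$ and $(z,y,q')$ with the same image. In the first
case, $y\in B(q)\cap B(q')$, and so $q=q'$.

In the second case, suppose that they cannot be separated. The images of $M_q$ and
$M_{q'}$ then overlap at points arbitrarily close to $(z,y)$, so that
$q|_{\gamma'}=q'|_{\gamma'}$ for some $\gamma'\in\mathcal N(z)$. Write
$y=\pi(w)=\pi(w')$ with $w\in B(q)\cap B(q|_{\gamma'})$ and
$w'\in B(q')\cap B(q|_{\gamma'})$. Then $w-w'=\lambda\cdot(-1,1,\dots,1)$ for
some~$\lambda$. The register of index $\dim\gamma'$ gives $|\lambda|<2\eta$. The
register of index $\dim\tau(z)$ then gives $|\nu(q)-\nu(q')|<4\eta$, whence
$q=q'$.\qed
\end{proof}

We will also need a closed variant. Take $\pi$ to be the identity. In the
definitions of $\mathcal N$, $\tau$ and~$M_q$, replace $N(\gamma)$ by
$N^\circ(\gamma)$, and $B(q)$ by its closure. The chain $\mathcal N(z)$ is still
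nonempty, by Lemma~\ref{lem:boxes}(2) and~(3). We obtain a locally finite family of
closed sets $M^c_q\subseteq\R^{2n+1}$, whose union we denote by~$M^c$.

\begin{proposition}\label{prop:closed}
The set $M^c$ is a union of closed cubes of a rational grid, and
Theorem~\ref{thm:thick} holds for~$M^c$.
\end{proposition}
\begin{proof}
All the boxes involved have their corners in a common grid $\frac1G\Z^{2n+1}$,
whence the first assertion. The closed boxes of distinct cubes over a same cell
are disjoint, so that the $M^c_q$ again overlap along the pieces associated to
common faces. The formulas of Theorem~\ref{thm:thick} preserve these pieces, for
the same reasons as before, and glue continuously along a locally finite closed
cover.

It remains to see that a directed path is a finite concatenation of paths in the
pieces. It meets finitely many boxes $N^\circ(\gamma)$, each during an interval of
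time. Outside finitely many times, $\mathcal N(z)$ is thus locally constant, and so
is the cube over $\tau(z)$ determined by~$y$. We conclude since the pieces are
closed.\qed
\end{proof}

\section{Every finite precubical set has a resolution}\label{sec:main}
Recall from~\cite{CM} that a relational precubical set consists of sets of cubes
and of face \emph{relations}, which are reflexive for identities and closed under
composition. Its geometric realization is the union of its open cubes, each one
being attached to all the faces to which it is related.

\begin{theorem}\label{thm:main}
Every finite precubical set~$P$ of dimension at most~$n$ has a resolution by each
of the following:
\begin{enumerate}
\item[(a)] a flat manifold of dimension~$n$,
\item[(b)] a Hausdorff flat manifold of dimension~$2n$,
\item[(c)] an open subset of~$\T^{2n+1}$,
\item[(d)] a program with $2n+1$ processes.
\end{enumerate}
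The manifolds in (a) and~(c) are realizations of finite relational precubical
sets. If $P$ is graded, the resolutions can be chosen to be equivalences relative
to the vertices, with $\R^{2n+1}$ in place of the torus in (c) and~(d). This last
assertion also holds for finite ranked complexes of span~$n$.
\end{theorem}
\begin{proof}
Let $\ell$ be an integer, large with respect to~$n$. By
Proposition~\ref{prop:ranked}, we have $|P|\cong|K|/T$, with $K$ of span~$n$ and
period~$n\ell$. Let $M$ be one of the four thickenings of~$Q_K$: the
manifold~$M^\pi$ with $m=0$, the two manifolds of Proposition~\ref{prop:separate},
or~$M^c$. By Theorems~\ref{thm:fold} and~\ref{thm:thick} and
Proposition~\ref{prop:closed}, the composite
\[
  M\longrightarrow|Q_K|\longrightarrow|K|
\]
is an equivalence relative to the vertices of~$K$, and satisfies the hypotheses of
Lemma~\ref{lem:descent}. Hence $M/T\to|P|$ is a resolution. Since $T$ acts over a
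translation with positive coordinates, $M^\pi/T$ is a flat manifold over a torus,
and it is Hausdorff when $M^\pi$ is. This proves (a) and~(b).

For (c) and~(d), recall that the cells carrying a cube of~$Q_K$ satisfy
$|z_i-z_j|\leq2$. On~$M$, the quantities $z_i-z_1$ and $y_j-nz_1$ are therefore
bounded by a constant depending only on~$n$. Take $\ell$ larger than twice this
constant. If two points of~$M$ differ by an element of the lattice
$\ell\Z^n\times n\ell\Z^{n+1}$, this element is then a multiple of
$(\ell,\dots,\ell,n\ell,\dots,n\ell)$. Thus $M/T$ embeds in the torus defined by
this lattice, which proves~(c). The image of $M^c/T$ is a subcomplex of a finite
grid. Its complement is the union of the open stars of the missing cells, which are
open boxes. This proves~(d).

In cases (a) and~(c), each $M_q$ is a union of open cells of a common rational
grid. Define a relational precubical set whose cubes are the pairs $(e,q)$, where
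$e\subseteq M_q$ is such a cell and $q$ lies over the value of~$\tau$ on~$e$. We
declare $(e,q)$ to be a face of $(e',q')$ when $e$ is the corresponding face
of~$e'$ and $q'$ is a restriction of~$q$. These relations are closed under
composition. Since $M_q$ is open, every cell~$e'$ having $e$ as a face has a unique
lift having $(e,q)$ as a face. We thus have a discrete fibration over the grid in
the sense of~\cite[Section~7]{CM}. The open star of each cube is a copy of the open
star of the underlying cell, so that the realization has the same points and the
same charts as~$M$. The quotient by~$T$ is finite.

Finally, if $P$ is graded, or if we start from a finite ranked complex, we apply
the same constructions to a finite~$K$ and take no quotient.\qed
\end{proof}
The construction in~(a) does not use names, and is functorial in~$P$. As a first
consequence of~(d), we can prescribe an execution space with a number of processes
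which only depends on its dimension.

\begin{corollary}\label{cor:universal}
For every finite simplicial complex~$\Lambda$ of dimension~$d$, there is a
loop-free program with $2d+3$ processes whose space of executions, from the initial
to the final state, is homotopy equivalent to~$\Lambda$.
\end{corollary}
\begin{proof}
Rank the vertices of the barycentric subdivision of~$\Lambda$ by the cardinalities
$1,\dots,d+1$ of the corresponding faces. Let $K$ be the union of two cones on it,
with apexes $v$ of rank~$0$ and $w$ of rank $d+2$. This ranked complex has span
$d+1$, and $\Paths(|K|)(v,w)\simeq\Lambda$ by Lemma~\ref{lem:suspension}. Apply
Theorem~\ref{thm:main}, and intersect the program with the box
$[\hat v,\hat w]$.\qed
\end{proof}
In particular, every finitely presented group is the fundamental group of the
execution space of a program with seven processes.

\begin{remark}
One may require the processes to hold no semaphore in their initial and final
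positions. We then enlarge the box $[\hat v,\hat w]$ by one unit on every side, and
add to the program the boundary of the large box and its initial and final unit
cubes. An execution crosses the level $\sum_ix_i=\sum_i\hat v_i$ either at~$\hat v$
or on the boundary. The executions through~$\hat v$ thus form a union of
components. They all pass through~$\hat w$, and their space is homotopy equivalent
to~$\Lambda$. We recover the theorem of~\cite{Z16}, with $2d+3$ processes.
\end{remark}

\section{The dimensions are optimal}\label{sec:optimal}
The lower bounds hold for all second countable topological manifolds, whatever
their directed paths.

\begin{theorem}\label{thm:optimal}
For every $n\geq1$, there are finite graded precubical sets $P$ and~$P'$ of
dimension~$n$ such that
\begin{enumerate}
\item $P$ has no resolution by a manifold of dimension less than~$n$, nor by a
  Hausdorff manifold of dimension less than~$2n$,
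\item $P'$ has no resolution whose underlying space embeds in~$\T^{2n}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $P$ be the $n$-th tensor power of the graph with two vertices and three
parallel edges. Then $|P|$ is aspherical, its fundamental group is the product
$F_2^n$ of $n$ free groups of rank~$2$, and $H_n(|P|)\neq0$.

A manifold of dimension~$k$, Hausdorff or not, has $H_i=0$ for $i>k$. This is clear
for $k=0$. For $k\geq1$, it is enough to consider finite unions of charts, since
cycles have compact support. We add the charts one at a time and use the
Mayer--Vietoris sequence. The intersection of a new chart with the previous ones is
open in~$\R^k$, and so has no homology in degrees $\geq k$. This proves the first
bound.

If a Hausdorff manifold is weakly equivalent to~$|P|$, its universal cover is a
contractible manifold on which $F_2^n$ acts properly discontinuously. By the
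theorem of Bestvina, Kapovich and Kleiner~\cite{BKK}, such a manifold has dimension
at least~$2n$.

(2) Let $F$ be a finite simplicial complex of dimension~$n$, to be chosen below,
with set of vertices~$V$. Identify its nonempty faces with points of $\{0,1\}^V$.
Let $P'$ be the union of the cubes $[\sigma,\sigma']\subseteq[0,1]^V$, for nonempty
faces $\sigma\subseteq\sigma'$. This precubical set is graded and has
dimension~$n$. The space of directed paths from $\sigma$ to~$\sigma'$ is convex and
nonempty when $\sigma\subseteq\sigma'$, and is empty otherwise.

Let $U$ be a resolution of~$P'$. We construct a continuous map $f:|F|\to U$ under
which disjoint faces have disjoint images. Let $E(\sigma,\sigma')$ be the space of
directed paths from $\hat\sigma$ to $\hat\sigma'$ equipped with a positive duration,
so that concatenation is associative. Consider the semi-simplicial space
\[
  X_k=\coprod_{\sigma_0\subsetneq\dots\subsetneq\sigma_k}
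  E(\sigma_0,\sigma_1)\times\dots\times E(\sigma_{k-1},\sigma_k),
\]
whose face maps concatenate two paths, or drop the first or the last one. There is
a continuous map $\|X\|\to U$ on its realization. It sends a point
$(p_1,\dots,p_k;t_0,\dots,t_k)$ to the value of the concatenation $p_1\cdots p_k$ at
time $\sum_it_i\theta_i$, where $\theta_i$ is the duration of $p_1\cdots p_i$.

For a face~$\sigma$, let $X^\sigma\subseteq X$ be the part where
$\sigma_k\subseteq\sigma$. The spaces $E$ occurring in it are contractible, so that
$X^\sigma$ is levelwise weakly equivalent to the barycentric subdivision
of~$\sigma$. Realization preserves levelwise weak equivalences of semi-simplicial
spaces~\cite[Theorem~2.2]{ERW}, and so $\|X^\sigma\|$ is weakly contractible. By
induction on the faces, there is a map $|F|\to\|X\|$ sending each face~$\sigma$ into
$\|X^\sigma\|$. Let $f$ be its composite with $\|X\|\to U$.

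Every point of $f(\sigma)$ lies on a directed path between the lifts of two faces
of~$\sigma$. If $f(\sigma)$ meets $f(\sigma')$, we can follow one such path and then
the other. This gives a directed path from the lift of a face of~$\sigma$ to the
lift of a face of~$\sigma'$. The first face is then contained in the second, so that
$\sigma\cap\sigma'\neq\emptyset$, as required.

Suppose now that $U$ embeds in~$\T^{2n}$. For $n\geq2$, let $F$ be the $n$-skeleton
of the $(2n+2)$-simplex. It is simply connected, so that $f$ lifts to a map
$|F|\to\R^{2n}$ under which disjoint faces still have disjoint images. The van
Kampen--Flores theorem~\cite[Theorem~5.1.1]{matousek} states that there is no such
map.

For $n=1$, let $F$ be the complete graph $K_8$ with every edge cut into three. After
a small perturbation in~$\T^2$, the map $f$ is piecewise linear and has the same
property. The images of the stars of the eight original vertices are disjoint
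connected graphs. They are joined by the images of the middle edges, which avoid one
another and the other stars. Hence $K_8$ is a minor of a graph embedded in the torus,
and so embeds in the torus itself. This contradicts Euler's formula, since
$28>3\cdot8$.\qed
\end{proof}
The second part applies to open subsets of tori and to programs, with or without
loops, in all dimensions up to~$2n$.

\section{Conclusion}
As far as the executions between vertices are concerned, flat manifolds and
semaphore programs are as expressive as finite precubical sets, and the cost in
dimension is now known exactly. Relational precubical sets are what makes a
resolution possible without any increase in dimension.

Some questions remain. When $P$ is not graded, we only obtain a directed homotopy
inverse after unrolling, and it would be interesting to know when one exists
on~$|P|$ itself. Our Hausdorff manifold of dimension~$2n$ is polyhedral, and we do
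not know whether it can be chosen cubical. Finally, we have only resolved ordinary
precubical sets. Relational ones with missing faces would be the natural next case.

\appendix
\section{Proofs on directed paths}
\begin{lemma}\label{lem:paths}
Let $P$ be a graded precubical set of bounded dimension. A continuous path of $|P|$
is directed if and only if the functions $u_k$ of~\eqref{eq:sort} are nondecreasing
along it. A continuous path in a folded precubical set is directed if and only if its
image in~$\R^n$ is nondecreasing.
\end{lemma}
\begin{proof}
Both conditions are necessary, since sorting is order-preserving. Conversely, suppose
that the $u_k$ are nondecreasing along a path. By compactness, only finitely many of
them vary. The dimension of the open cube containing a point is the number of
indices~$k$ with $0<u_k<1$. After removing finitely many times, we are left with
intervals on which this dimension is constant. By connectedness, the path stays in a
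single open cube on each of them.

On such an interval, each coordinate~$x$ of the cube is continuous, and is equal at
every time to one of finitely many nondecreasing functions~$u_k$. Suppose that
$x(t_0)>x(t_1)$ with $t_0<t_1$. For $\lambda$ strictly between these two values, let
$t_\lambda$ be the last time in $[t_0,t_1]$ at which $x=\lambda$. This time is
strictly decreasing in~$\lambda$. Two values $\lambda<\lambda'$ are attained by the
same~$u_k$, so that $u_k(t_{\lambda'})>u_k(t_\lambda)$ with
$t_{\lambda'}<t_\lambda$, a contradiction.

The coordinates are thus nondecreasing. They have limits at the ends of the interval,
and this part of the path is the image of a nondecreasing path in the closed cube.
For a folded precubical set, we cut the path at the finitely many times at which its
image changes cell, and conclude in the same way.\qed
\end{proof}

\begin{lemma}\label{lem:suspension}
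With the notations of Corollary~\ref{cor:universal}, we have
$\Paths(|K|)(v,w)\simeq\Lambda$.
\end{lemma}
\begin{proof}
Let $\varphi:[0,1]\to[0,1]$ be continuous and nondecreasing, equal to~$0$ on
$[0,\frac13]$ and to~$1$ on $[\frac23,1]$. Applying it to all the~$u_k$ gives a
directed map $\Phi:|K|\to|K|$ which preserves each simplex. It is linearly homotopic
to the identity, relative to the vertices. Let $g=u_1+u_{d+2}-1$, which is the
barycentric coordinate of~$w$ minus that of~$v$. No simplex contains both $v$ and~$w$,
so that $|g(x)|\leq\frac13$ implies $\Phi(x)\in\Lambda$.

For a directed path~$p$ from $v$ to~$w$, the function $g\circ p$ is nondecreasing.
There is thus a unique $t_p\in(0,1)$ such that $3g(p(t_p))=1-2t_p$, and it depends
continuously on~$p$. Put $e(p)=\Phi(p(t_p))\in\Lambda$. Conversely, for $x\in\Lambda$,
let $b(x)$ be the broken line from $v$ to~$w$ which passes through~$x$ at
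time~$\frac12$. Then $eb=\Phi|_\Lambda$ is homotopic to the identity.

To deform $p$ into $be(p)$, first deform it into $\Phi p$, keeping track of~$t_p$.
This path lies in the cone of apex~$v$ up to time~$t_p$, and in the cone of apex~$w$
afterwards. For $\lambda$ going from $0$ to~$1$, replace its restriction to
$[0,\lambda t_p]$ by the segment from $v$ to $\Phi p(\lambda t_p)$, which is directed.
Do the same at the other end, and finally slide the break point from~$t_p$
to~$\frac12$. All these steps are continuous in~$p$.\qed
\end{proof}
\end{document}
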